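\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\uT}{\underline{\mathcal{T}}}
\newcommand{\uH}{\underline{\mathcal{H}}}
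\newcommand{\ovl}{\overline}
\newcommand{\xto}{\xrightarrow}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\dra}[1]{\overset{#1}{\dashrightarrow}}

\begin{document}

\title[Extended hearts by reflection]{Extended hearts by reflection: a short proof that the heart of an $n$-cotorsion pair is abelian $n$-truncated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki, Nakaoka and Ogawa showed that the heart of an $n$-cotorsion pair on a triangulated category is an abelian $n$-truncated category.

We give a short proof, in the same generality and for the same structures. The heart is described by two orthogonality conditions. Its right triangles are reflections of those of a stable category, and the axioms pass to the heart by an adjunction and the five lemma. One identity between extensions yields both the gluing of right and left triangles and the sign rule for connecting morphisms. The proof needs neither localization theory nor a functor from the ambient category to the heart.
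\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two basic ways to obtain an abelian category from a triangulated category $\CT$ are to take the heart of a $t$-structure \cite{BBD82} and to factor out a $2$-cluster tilting subcategory \cite{KR07,KZ08}. Nakaoka \cite{Nak11} explained both at once by attaching an abelian heart to every cotorsion pair.

Each of the two has a version depending on a positive integer $n$: the extended heart $t^{\ge0}\cap t^{\le n-1}$, and the quotient by an $(n+1)$-cluster tilting subcategory. These need not be abelian. Mochizuki, Nakaoka and Ogawa \cite{MNO26} realized both as hearts of $n$-cotorsion pairs in the sense of \cite{HZ22}, and found the structure that such hearts carry. It combines a pretriangulated structure \cite{BR07} with an extriangulated structure \cite{NP19}. The purpose of this article is to give a short proof of their main theorem \cite[Theorem~2.4.15]{MNO26}.

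\begin{introthm}[Theorem~\ref{thm:main}]
Let $\CT$ be a triangulated category and $(\CU,\CV)$ an $n$-cotorsion pair on it. Then its heart $\CH/[\CW]$ is an abelian $n$-truncated category with respect to a pretriangulated structure $(\Sigma,\Omega,\vartriangleright,\vartriangleleft)$ and an extriangulated structure $(\BF,\ft)$ induced from $\CT$.
\end{introthm}

The original proof, the only one known to us, goes through a functor $H\colon\CT\to\CH/[\CW]$. It shows that the construction of $H$ is self-dual, computes its kernel, determines the morphisms that $H$ inverts with the help of the localization theory of \cite{Oga24}, and gives a criterion for $H(f)$ to be a monomorphism. These results then control the octahedra by which the axioms are verified in the heart. All of these steps are avoided here, by means of three observations.

First, modulo $\CW=\CU\cap\CV$ the subcategories $\CT^-$ and $\CT^+$ whose intersection is $\CH$ are just the left orthogonal of $\CV$ and the right orthogonal of $\CU$ (Lemma~\ref{lem:orth}). This gives the extriangulated structure and the reflection of $\CT^-/[\CW]$ onto the heart in a few lines each. Second, the adjunction that is needed anyway for $\Sigma\dashv\Omega$ holds with the first variable ranging over all of $\CT^-$. Consequently the suspension preserves the morphisms inverted by the reflection, and the five lemma carries the right triangulation of $\CT^-/[\CW]$ over to the heart (Proposition~\ref{prop:transfer}). Third, the gluing axioms and the sign rule both follow from the single identity \eqref{eq:key}.

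Several ingredients come from earlier work. The shift functors and cones are those of \cite{MNO26}, as is the idea of recognizing an $n$-epimorphism by its cone. The reflection, and orthogonality relations modulo $\CW$, go back to \cite{Nak11} for $n=1$. The right triangulation of $\CT^-/[\CW]$ is an instance of Happel's construction \cite{Hap88} as developed in \cite{BM94,IY08,LZ13}; see in particular \cite[Theorem~2.9]{XZO14}. The plan of reflecting one-sided triangulations onto a common subcategory was used by Li \cite{Li14} for exact model categories. His Proposition~2.4 assumes that the reflection inverts comparison morphisms between cones; our Proposition~\ref{prop:transfer} is a variant in which this is deduced from representability. We prove all of these ingredients in the form needed. Apart from elementary properties of triangles, we quote only the three general statements in Fact~\ref{fact:ET}, and we use no result of \cite{MNO26}.

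Section~\ref{sec:general} contains the definitions and the part of the argument that does not involve cotorsion pairs. In Section~\ref{sec:heart} we describe the heart, construct its two structures and prove the theorem. The final Section~\ref{subsec:comparison} checks that these structures are the ones defined in \cite{MNO26}.

\medskip

We fix a triangulated category $\CT$ and an integer $n\ge1$. Subcategories of $\CT$ are full and closed under isomorphisms. As usual, $\CA*\CA'$ consists of the middle terms of distinguished triangles whose first term is in $\CA$ and whose third term is in $\CA'$. We abbreviate $\CA[p]*\cdots*\CA[q]$ to $\CA_p^q$, which is read as $0$ if $p>q$.

\section{Extriangulated and pretriangulated structures}\label{sec:general}

\subsection{Conventions on triangles}

Put $\BE^k(C,A)=\CT(C,A[k])$ and $\BE=\BE^1$, and write $a_*\delta=a[1]\circ\delta$ and $c^*\delta=\delta\circ c$. A \emph{triangle} $A\to B\to C\dra{\delta}$ means a distinguished triangle of $\CT$ with third morphism $\delta\in\BE(C,A)$. We identify the group $\BE(A,C)$ of $\CT^{\mathrm{op}}$ with the group $\BE(C,A)$ of $\CT$ in such a way that the triangles of $\CT^{\mathrm{op}}$ are those of $\CT$ read backwards, with the same $\delta$. The word \emph{dual} refers to this identification.

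We shall use homotopy pushouts in the following standard form.

\begin{lemma}\label{lem:pushout}
Given triangles $A\xto{a}W\to X\dra{\sigma}$ and $K\xto{k}A\xto{f}B\dra{}$, there are triangles
\begin{gather}
A\xto{\binom{f}{a}}B\oplus W\xto{(g\ w)}M\dra{h^*\sigma},\label{eq:P1}\\
B\xto{g}M\xto{h}X\dra{-f_*\sigma},\label{eq:P2}\\
K\xto{ak}W\xto{w}M\dra{}.\label{eq:P3}
\end{gather}
\end{lemma}

\begin{proof}
Complete $\binom fa$ to a triangle, with second morphism $(g\ w)$ and third morphism $\kappa$. The octahedral axiom for the composite of $\binom fa$ with the projection onto $W$ gives a distinguished triangle $M\xto{h}X\xto{e}B[1]\xto{-g[1]}M[1]$ with $\sigma h=\kappa$ and $-\binom10[1]\circ e=\binom fa[1]\circ\sigma$. Thus $e=-f_*\sigma$, and we have \eqref{eq:P1} and \eqref{eq:P2}. Exchanging the roles of $f$ and $a$ gives a triangle $W\xto{w}M\to K[1]\dra{(ak)[1]}$. Rotating it and changing two signs, we get \eqref{eq:P3}.
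\end{proof}

Extriangulated categories will enter only through the following statements.

\begin{fact}\label{fact:ET}
Let $(\CC,\BE,\mathfrak{s})$ be an extriangulated category, for example $\CT$, and let $\CW$ be a full additive subcategory closed under isomorphisms.
\begin{enumerate}
\item Each of the additive subfunctors
\begin{align*}
\BE^{\CW}(C,A)&=\{\delta\in\BE(C,A)\mid w_*\delta=0\text{ for all }w\colon A\to W,\ W\in\CW\},\\
\BE_{\CW}(C,A)&=\{\delta\in\BE(C,A)\mid w^*\delta=0\text{ for all }w\colon W\to C,\ W\in\CW\},
\end{align*}
with the restriction of $\mathfrak{s}$, is an extriangulated structure on $\CC$ \cite[Propositions~3.16 and~3.19]{HLN21}.
\item An extension-closed additive subcategory of $\CC$ is extriangulated by restriction \cite[Remark~2.18]{NP19}.
\item If $\BE(\CW,-)=0=\BE(-,\CW)$, then the ideal quotient $\CC/[\CW]$ is extriangulated. It has the same extension groups as $\CC$, and an extension is realized by the image of its realization in $\CC$ \cite[Proposition~3.30]{NP19}.
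\end{enumerate}
\end{fact}

\subsection{Abelian \texorpdfstring{$n$}{n}-truncated categories}

Let $\Sigma$ be an additive endofunctor of an additive category $\CB$. We write $(f,g,h)$ for a sequence $A\xto{f}B\xto{g}C\xto{h}\Sigma A$, and say that it is \emph{on} $f$. A \emph{right triangulation} \cite{BM94,ABM98} is an isomorphism-closed class $\vartriangleright$ of such sequences, called \emph{right triangles}, with the following properties.
\begin{itemize}
\item[(RT1)] Each $0\to A\xto{1}A\to0$ is a right triangle, and there is a right triangle on each morphism.
\item[(RT2)] If $(f,g,h)$ is a right triangle, so is $(g,h,-\Sigma f)$.
\item[(RT3)] Given right triangles on $f$ and on $f'$, each pair $(x,y)$ with $yf=f'x$ extends to a morphism $(x,y,z)$ between them.
\item[(RT4)] Given right triangles $\xi=(f,g,h)$, $\xi'=(f',g',h')$ and $\xi''=(f'f,g'',h'')$, there is a right triangle $(d,e,\Sigma g\circ h')$ such that $(1,f',d)\colon\xi\to\xi''$ and $(f,1,e)\colon\xi''\to\xi'$ are morphisms.
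\end{itemize}
Left triangulations are dual. As in a triangulated category, (RT1)--(RT3) give for each right triangle and each $M\in\CB$ a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to\CB(\Sigma B,M)\to\CB(\Sigma A,M)\to\CB(C,M)\to\CB(B,M)\to\CB(A,M).
\end{equation}
By the five lemma, two right triangles on the same morphism are then related by an isomorphism $(1,1,z)$. So it suffices to check (RT4) for one choice of $\xi,\xi',\xi''$, and $(f,f')$ may be replaced by an isomorphic pair.

A \emph{pretriangulated structure} \cite[Definition~II.1.1]{BR07} consists of an adjunction $\Sigma\dashv\Omega$ with counit $\varepsilon$, a right triangulation $\vartriangleright$ for $\Sigma$ and a left triangulation $\vartriangleleft$ for $\Omega$, which satisfy the following gluing axiom and its dual.
\begin{itemize}
\item[(PT)] Let $A\xto{f}B\xto{g}C\xto{h}\Sigma A$ be in $\vartriangleright$ and $\Omega C'\xto{e}A'\xto{f'}B'\xto{g'}C'$ in $\vartriangleleft$. Suppose that $x\colon A\to\Omega C'$ and $y\colon B\to A'$ satisfy $yf=ex$, and let $z\colon\Sigma A\to C'$ be adjoint to $x$. Then there is $m\colon C\to B'$ with $mg=f'y$ and $g'm=zh$.
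\end{itemize}
A morphism $g$ is an \emph{$n$-epimorphism} if $\Sigma^{n-1}g$ is an epimorphism and $\Sigma^ig$ is invertible for all $i\ge n$. The dual notion is that of an \emph{$n$-monomorphism}.

\begin{definition}[{\cite[Section~1.2]{MNO26}}]\label{def:abelian}
An additive category $\CB$ with a pretriangulated structure and an extriangulated structure $(\BF,\ft)$ is \emph{abelian $n$-truncated} if the following hold.
\begin{itemize}
\item[(A1)] There are natural homomorphisms $\partial^+\colon\BF(C,A)\to\CB(C,\Sigma A)$ and $\partial^-\colon\BF(C,A)\to\CB(\Omega C,A)$ such that, for every $\ft$-triangle $A\xto{f}B\xto{g}C\dra{\delta}$,
\[
(f,g,\partial^+\delta)\in{\vartriangleright},\qquad
(\partial^-\delta,f,g)\in{\vartriangleleft},\qquad
\Sigma(\partial^-\delta)=-\partial^+\delta\circ\varepsilon_C.
\]
\item[(A2)] $\Sigma^n=0$ and $\Omega^n=0$.
\item[(A3)] The $\ft$-deflations, the middle morphisms of right triangles, and the $n$-epimorphisms form the same class. So do the $\ft$-inflations, the middle morphisms of left triangles, and the $n$-monomorphisms.
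\end{itemize}
\end{definition}

In the terminology of \cite{MNO26}, condition (A1) says that the two structures are compatible, and (A3) includes the requirement that $\CB$ be quasi-triangulated.

\subsection{Right triangulations on reflective subcategories}

Suppose that the inclusion of a full additive subcategory $\CB\subset\CC$ has a left adjoint $L$ with unit $\lambda$. We always arrange that $\lambda_B=1$ for $B\in\CB$. Then $L$ is the identity on $\CB$, and $L\lambda_A=1$ for all $A\in\CC$.

\begin{proposition}\label{prop:transfer}
In this situation, let $\CC$ be right triangulated with suspension $S$, and put $\Sigma=LS|_{\CB}$. Assume that for each $B\in\CB$ the functor $\CC(S-,B)$ on $\CC$ is represented by an object of $\CB$.
\begin{enumerate}
\item The natural transformation $\tau=LS\lambda\colon LS\Rightarrow\Sigma L$ is invertible.
\item For a right triangle $\xi=(f,g,h)$ of $\CC$, put $L\xi=(Lf,Lg,\tau\circ Lh)$. The class $\vartriangleright$ of sequences isomorphic to some $L\xi$ is a right triangulation of $\CB$.
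\end{enumerate}
\end{proposition}

\begin{proof}
Call a morphism $s$ of $\CC$ an \emph{$L$-equivalence} if $Ls$ is invertible, that is, if $\CC(s,B)$ is bijective for all $B\in\CB$. By the assumption, $S$ preserves $L$-equivalences. Applied to $\lambda$, this proves (1).

Since $\tau$ is natural, a morphism $(x,y,z)\colon\xi\to\xi'$ of right triangles induces a morphism $L\xi\to L\xi'$. If $x$ and $y$ are $L$-equivalences, then so are $Sx$ and $Sy$. In that case $z$ is one as well, by \eqref{eq:les} and the five lemma. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\zeta\in{\vartriangleright}$ and a right triangle $\xi$ of $\CC$ are on the same morphism, then there is an isomorphism $\zeta\cong L\xi$ of the form $(1,1,z)$.
\end{itemize}
Indeed, choose an isomorphism $(x,y,z_0)\colon L\xi_0\to\zeta$. By (RT3), the pair $(x\lambda,y\lambda)$ of $L$-equivalences extends to a morphism $\xi_0\to\xi$. It induces an isomorphism $(x,y,z_1)\colon L\xi_0\to L\xi$, and we take $z=z_1z_0^{-1}$.

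Now (RT1) for $\CB$ is immediate. For (RT2), the sequence $L(g,h,-Sf)$ equals $(Lg,Lh,-\Sigma Lf\circ\tau)$, and $(1,1,\tau)$ is an isomorphism from it to the rotation of $L(f,g,h)$. In (RT3) and (RT4), we may assume by $(*)$ that the given sequences are the images of right triangles of $\CC$ on the same morphisms. We use the axiom in $\CC$ and apply $L$. In (RT4) the last morphism of $L(d,e,Sg\circ h')$ is $\tau\circ LSg\circ Lh'=\Sigma Lg\circ(\tau\circ Lh')$, as required.
\end{proof}

\section{The heart of an \texorpdfstring{$n$}{n}-cotorsion pair}\label{sec:heart}

\subsection{Description of the heart by orthogonality}

\begin{definition}[\cite{HZ22,MNO26}]
An \emph{$n$-cotorsion pair} is a pair $(\CU,\CV)$ of subcategories of $\CT$, both closed under direct summands, such that
\[
\BE^k(\CU,\CV)=0\quad(1\le k\le n),\qquad \CT=\CU*\CV_1^n=\CU_{-n}^{-1}*\CV.
\]
Its \emph{heart} is the ideal quotient $\CH/[\CW]$, where
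\[
\CW=\CU\cap\CV,\qquad\CT^-=\CU_{-n}^0,\qquad\CT^+=\CV_0^n,\qquad\CH=\CT^-\cap\CT^+.
\]
\end{definition}

Fix such a pair. Then $(\CV,\CU)$ is an $n$-cotorsion pair on $\CT^{\mathrm{op}}$, so every statement below has a dual. We write $\uT,\uT^\pm,\uH$ for the quotients of $\CT,\CT^\pm,\CH$ by $[\CW]$, and $\ovl f$ for the class of a morphism $f$.

For $A\in\CT$ we have
\begin{equation}\label{eq:U}
A\in\CU\iff\BE^k(A,\CV)=0\text{ for }1\le k\le n.
\end{equation}
Indeed, the right side gives $\CT(A,\CV_1^n)=0$, so that $A\in\CU*\CV_1^n$ is a summand of an object of $\CU$. In particular $\CU$, and dually $\CV$, is closed under extensions, and $\CW$ is additive. We also need the larger subcategories
\[
\CX=\{X\in\CT\mid\BE(X,\CV)=0\},\qquad\CY=\{Y\in\CT\mid\BE(\CU,Y)=0\}.
\]

\begin{lemma}\label{lem:shift}
Let $A_j\to W_j\to A_{j+1}\dra{}$ $(j\ge0)$ be triangles with $W_j\in\CW$ and $A_{j+1}\in\CX$.
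\begin{enumerate}
\item If $A_0\in\CU$, then $A_1\in\CU$.
\item $A_{n-1}\in\CU$ if and only if $A_0\in\CX$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V\in\CV$ and $1\le k<n$, the long exact sequence gives $\BE^{k+1}(A_{j+1},V)\cong\BE^k(A_j,V)$. With \eqref{eq:U}, this proves (1). It also gives $\BE^k(A_{n-1},V)\cong\BE(A_{n-k},V)$ for $1\le k\le n$. This group is zero for $k<n$ and is $\BE(A_0,V)$ for $k=n$, which proves (2).
\end{proof}

\begin{lemma}\label{lem:orth}
The following conditions on $A\in\CT$ are equivalent, and they hold for all $A\in\CX$.
\begin{itemize}
\item[(a)] $A\in\CT^-$.
\item[(b)] $\uT(A,\CV)=0$.
\item[(c)] There is a triangle $A\to W\to X\dra{}$ with $W\in\CW$ and $X\in\CX$.
\end{itemize}
Dually, $C\in\CT^+$ if and only if $\uT(\CU,C)=0$, if and only if there is a triangle $Y\to W\to C\dra{}$ with $W\in\CW$ and $Y\in\CY$.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Since $\CT(\CU_{-n}^{-1},\CV)=0$, a morphism from $A$ to $V\in\CV$ factors through some $U\in\CU$. As $U\in\CU[-1]*\CV_0^{n-1}$, there is a triangle $U\to Y\to U'\dra{}$ with $Y\in\CV_0^{n-1}$ and $U'\in\CU$. Then $Y\in\CU$, so $\CT(Y,\CV_1^{n-1})=0$ and $Y$ is a summand of an object of $\CV$. Thus $Y\in\CW$. Every morphism $U\to V$ factors through $Y$, because $\BE(U',V)=0$.

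(b)$\Rightarrow$(c). As $A\in\CU_{-n}^{-1}*\CV$, there is a morphism $A\to V$ with $V\in\CV$ through which all morphisms from $A$ to $\CV$ factor. By (b), it factors through some $a\colon A\to W$ with $W\in\CW$. So $\CT(a,V')$ is surjective for all $V'\in\CV$. Since $\BE(W,V')=0$, the cone of $a$ lies in $\CX$.

Because $\CT=\CU_{-n+1}^0*\CV[1]$, each $X\in\CX$ is a summand of an object of $\CU_{-n+1}^0\subset\CT^-$. Hence $X$ satisfies (b), and therefore (c).

(c)$\Rightarrow$(a). By the last remark, the triangle in (c) can be continued to a sequence as in Lemma~\ref{lem:shift} with $A_0=A$. Part (2) of that lemma, starting from $A_1\in\CX$, gives $A_n\in\CU$. Therefore $A\in\CU[-n]*\CW_{-n+1}^0\subset\CT^-$.
\end{proof}

\subsection{Extriangulated structure}

A morphism $f\colon A\to B$ is \emph{$\CW$-monic} if every morphism from $A$ to an object of $\CW$ factors through $f$. For a triangle $A\xto{f}B\to C\dra{\delta}$, this is equivalent to $\delta\in\BE^{\CW}(C,A)$, and it holds automatically if $C\in\CX$. The dual notion is \emph{$\CW$-epic}.

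\begin{lemma}\label{lem:monic}
Let $A\xto{f}B\to C\dra{}$ be a triangle in which $f$ is $\CW$-monic.
\begin{enumerate}
\item If $y\colon B\to M$ and $t\colon A\to M$ satisfy $\ovl{yf}=\ovl t$, then $\ovl y$ has a representative $y'$ with $y'f=t$.
\item If $A,C\in\CT^-$, then $B\in\CT^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $t-yf\in[\CW]$ and $f$ is $\CW$-monic, we have $t-yf=wf$ for some $w\in[\CW]$. Take $y'=y+w$.

(2) We use Lemma~\ref{lem:orth}(b). Let $y\colon B\to V$ with $V\in\CV$. Then $\ovl{yf}=0$, so by (1) we may assume that $yf=0$. Now $y$ factors through $C$, whence $\ovl y=0$.
\end{proof}

\begin{proposition}\label{prop:ET}
The heart has an extriangulated structure $(\BF,\ft)$ with
\[
\BF(C,A)=\BE^{\CW}(C,A)\cap\BE_{\CW}(C,A),
\]
in which $\delta$ is realized by the image of a triangle $A\to B\to C\dra{\delta}$.
\end{proposition}

\begin{proof}
Two applications of Fact~\ref{fact:ET}(1) show that $\BE^{\CW}\cap\BE_{\CW}$ defines an extriangulated structure on $\CT$. This bifunctor vanishes when either argument is in $\CW$. By Lemma~\ref{lem:monic}(2) and its dual, $\CH$ is extension-closed for it. Now apply Fact~\ref{fact:ET}(2) and (3).
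\end{proof}

\subsection{Pretriangulated structure}

\subsubsection*{Shift functors}

Using Lemma~\ref{lem:orth}, fix for all $A\in\CT^-$ and $C\in\CT^+$ triangles
\begin{equation}\label{eq:fixed}
A\xto{a_A}W^A\to A\sh1\dra{\sigma_A},\qquad
C\sh{-1}\to W_C\xto{b_C}C\dra{\omega_C}
\end{equation}
with $W^A,W_C\in\CW$, $A\sh1\in\CX\subset\CT^-$ and $C\sh{-1}\in\CY\subset\CT^+$. Note that $\sigma_A\in\BE^{\CW}$ and $\omega_C\in\BE_{\CW}$.

Let $A\in\CT^-$, $C\in\CT$ and $\delta\in\BE^{\CW}(C,A)$. Since $(a_A)_*\delta=0$, we have $\delta=p^*\sigma_A$ for some $p\colon C\to A\sh1$, which is unique up to morphisms factoring through $W^A$. Put $\delta^+=\ovl p$; this is additive in $\delta$. For $x\colon A\to A'$ in $\CT^-$, put $\ovl x\sh1=(x_*\sigma_A)^+$. This depends only on $\ovl x$, as $\sigma_A\in\BE^{\CW}$. If $x_*\sigma_A=s^*\sigma_{A'}$, then $x_*z^*\delta=(spz)^*\sigma_{A'}$ for any $z\colon C'\to C$. Hence
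\begin{equation}\label{eq:natural}
(x_*z^*\delta)^+=\ovl x\sh1\circ\delta^+\circ\ovl z.
\end{equation}
In particular $\sh1$ is an additive endofunctor of $\uT^-$. We denote its $k$-th power by $\sh k$.

Dually, $\sh{-1}$ is an additive endofunctor of $\uT^+$. For $C\in\CT^+$, each $\delta\in\BE_{\CW}(C,A)$ has the form $q_*\omega_C$, and we put $\delta^-=\ovl q\colon C\sh{-1}\to A$.

\begin{lemma}\label{lem:mates}
For $A\in\CT^-$ and $C\in\CT^+$ there is a natural isomorphism
\[
\uT(A\sh1,C)\cong\uT(A,C\sh{-1})
\]
under which $\ovl u$ corresponds to $\ovl v$ exactly when $u^*\omega_C+v_*\sigma_A=0$. In this case we call $\ovl u$ and $\ovl v$ \emph{mates}, and for every extension $\delta=q_*\omega_C$ we have
\begin{equation}\label{eq:key}
(qv)_*\sigma_A=-u^*\delta.
\end{equation}
\end{lemma}

\begin{proof}
In the exact sequence
\[
\CT(A\sh1,W_C)\to\CT(A\sh1,C)\xto{u\mapsto u^*\omega_C}\BE(A\sh1,C\sh{-1})\to\BE(A\sh1,W_C)=0,
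\]
the image of the first map is $[\CW](A\sh1,C)$, because $b_C$ is $\CW$-epic. So $\uT(A\sh1,C)\cong\BE(A\sh1,C\sh{-1})$. Dually, $\ovl v\mapsto v_*\sigma_A$ is an isomorphism from $\uT(A,C\sh{-1})$ onto the same group.

Let $x\colon A'\to A$ be a morphism in $\CT^-$, and let $s$ represent $\ovl x\sh1$. Applying $s^*$ to $u^*\omega_C+v_*\sigma_A=0$ gives $(us)^*\omega_C+(vx)_*\sigma_{A'}=0$. This is naturality in $A$, and naturality in $C$ is dual. Applying $q_*$ instead gives \eqref{eq:key}.
\end{proof}

\subsubsection*{Right triangles in $\uT^-$}

Call a triangle $A\xto{f}B\xto{g}C\dra{\delta}$ \emph{right admissible} if $A,B\in\CT^-$ and $f$ is $\CW$-monic. It \emph{induces} the sequence $(\ovl f,\ovl g,\delta^+)$ in $\uT$. By \eqref{eq:natural}, a morphism of right admissible triangles gives a morphism of the induced sequences.

For any morphism $f\colon A\to B$ in $\CT^-$, apply Lemma~\ref{lem:pushout} with $a=a_A$ and $\sigma=\sigma_A$. We write $M_f,g_f,h_f$ for the resulting $M,g,h$, and put
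\[
\xi_f=\bigl(A\xto{\ovl f}B\xto{\ovl{g_f}}M_f\xto{\ovl{h_f}}A\sh1\bigr).
\]

\begin{proposition}\label{prop:stable}
The third term of a right admissible triangle lies in $\CT^-$. The sequences isomorphic to induced ones form a right triangulation of $(\uT^-,\sh1)$, which contains every $\xi_f$.
\end{proposition}

\begin{proof}
The third term of \eqref{eq:P2} is $A\sh1\in\CX$. So $g_f$ is $\CW$-monic, and $M_f\in\CT^-$ by Lemma~\ref{lem:monic}(2). Thus \eqref{eq:P1} and \eqref{eq:P2} are right admissible. If we identify $B\oplus W^A$ with $B$ in $\uT$, they induce $\xi_f$ and its rotation $(\ovl{g_f},\ovl{h_f},-\ovl f\sh1)$ respectively.

Let $A\xto{f}B\to C\dra{}$ be right admissible. As $a_A$ factors through $f$, an automorphism of $B\oplus W^A$ carries $\binom f0$ to $\binom{f}{a_A}$. Hence \eqref{eq:P1} is isomorphic to the direct sum of the given triangle and $0\to W^A\xto{1}W^A\dra{}$. Thus $C\in\CT^-$ by Lemma~\ref{lem:orth}(b), and the induced sequence is isomorphic to $\xi_f$. Axioms (RT1) and (RT2) follow.

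In (RT3) for two induced sequences, Lemma~\ref{lem:monic}(1) lets us choose representatives for which the given square commutes in $\CT$. It then extends to a morphism of triangles.

In (RT4), first replace $(f,f')$ by $\bigl(\binom{f}{a_A},(f'\ 0)\bigr)$, and then replace the new $f'\colon B\to B'$ by $\binom{f'}{a_B}$. The pair is unchanged up to isomorphism in $\uT^-$, and now $f$, $f'$ and $f'f$ are $\CW$-monic. Complete them to triangles $(f,g,\delta)$, $(f',g',\delta')$ and $(f'f,g'',\delta'')$. The octahedral axiom gives morphisms $(1,f',d)$ and $(f,1,e)$ between these, and a triangle $(d,e,g_*\delta')$. The latter is right admissible since $\BE^{\CW}$ is a subfunctor, and $(g_*\delta')^+=\ovl g\sh1\circ(\delta')^+$ by \eqref{eq:natural}.
\end{proof}

\subsubsection*{Right and left triangles in the heart}

\begin{lemma}\label{lem:reflection}
The inclusion $\uH\subset\uT^-$ has a left adjoint $L$. For $A\in\CT^-$, we have $LA\cong0$ if and only if $A\in\CU$.
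\end{lemma}

\begin{proof}
Choose a triangle $Y\to U\xto{s}A\dra{}$ with $U\in\CU$ and $Y\in\CV_0^{n-1}\subset\CY$. For the morphism $s$, the triangle \eqref{eq:P3} reads $Y\to W^U\to M_s\dra{}$. So $M_s\in\CT^+$ by Lemma~\ref{lem:orth}, and hence $M_s\in\CH$. In the right triangle
\[
\xi_s=(U\to A\to M_s\to U\sh1),
\]
both end terms lie in $\CU$ by Lemma~\ref{lem:shift}(1). Since $\uT(\CU,\CH)=0$, the sequence \eqref{eq:les} shows that $\uT(M_s,C)\to\uT(A,C)$ is bijective for all $C\in\CH$. Thus $L$ exists, and $LA\cong M_s$.

If $A\in\CU$, then $\uT(LA,LA)\cong\uT(A,LA)=0$. Conversely, if $LA\cong0$, then $M_s\in\CW$. The triangle $U\to A\oplus W^U\to M_s\dra{}$ then shows that $A\in\CU$.
\end{proof}

Let $\lambda$ be the unit of this adjunction. Dually, the inclusion $\uH\subset\uT^+$ has a right adjoint $R$ with counit $\rho$. We take $\lambda$ and $\rho$ to be the identity on objects of $\uH$, and define endofunctors of $\uH$ by
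\[
\Sigma A=L(A\sh1),\qquad\Omega C=R(C\sh{-1}).
\]
Lemma~\ref{lem:mates} gives natural isomorphisms
\begin{equation}\label{eq:represent}
\uT(A\sh1,C)\cong\uT(A,C\sh{-1})\cong\uT(A,\Omega C)\qquad(A\in\CT^-,\ C\in\CH),
\end{equation}
once we know that the universal property of $\rho$ extends from $A\in\CH$ to $A\in\CT^-$. This is the dual of the following lemma.

\begin{lemma}\label{lem:extend}
For $A\in\CT^-$ and $C\in\CT^+$, the map $\uT(\lambda_A,C)$ is bijective.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monic}(1) with $t=0$, the functor $\uT(-,C)$ is exact at the second term of every right triangle of $\uT^-$. By rotation, it gives a long exact sequence \eqref{eq:les}, even though $C$ need not lie in $\CT^-$. Apply this to the right triangle $\xi_s$ above, and use $\uT(\CU,C)=0$.
\end{proof}

Taking $A\in\CH$ in \eqref{eq:represent}, we obtain an adjunction $\Sigma\dashv\Omega$ with the following self-dual description:
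\begin{equation}\label{eq:adjoint}
z\colon\Sigma A\to C\text{ is adjoint to }x\colon A\to\Omega C
\iff z\lambda\text{ and }\rho x\text{ are mates}.
\end{equation}
With $A$ ranging over $\CT^-$, formula \eqref{eq:represent} is the hypothesis of Proposition~\ref{prop:transfer} for $\uH\subset\uT^-$. So the heart inherits a right triangulation $\vartriangleright$ and, dually, a left triangulation $\vartriangleleft$.

\begin{proposition}\label{prop:PT}
$(\Sigma,\Omega,\vartriangleright,\vartriangleleft)$ is a pretriangulated structure on $\uH$.
\end{proposition}

\begin{proof}
By duality, only (PT) remains. Up to isomorphism, the given right triangle is $L\xi_f$ for some $f\colon A\to B$ in $\CH$. Dually, the given left triangle comes from a triangle $A'\xto{f'}B'\xto{g'}C'\dra{\delta}$ with $A'\in\CT^+$, $B',C'\in\CH$ and $\delta=q_*\omega_{C'}$. So the two sequences are
\[
A\xto{\ovl f}B\xto{\lambda\ovl{g_f}}LM_f\xto{L\ovl{h_f}}\Sigma A,
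\qquad
\Omega C'\xto{R\ovl q}RA'\xto{\ovl{f'}\rho}B'\xto{\ovl{g'}}C'.
\]
Let $x,y,z$ be as in (PT), and let $v,t,u$ be morphisms of $\CT$ representing $\rho x,\rho y,z\lambda$ respectively. Composing $y\ovl f=R\ovl q\circ x$ with $\rho$ gives $\ovl{tf}=\ovl{qv}$. By \eqref{eq:adjoint} and \eqref{eq:key},
\[
t_*(-f_*\sigma_A)=-(qv)_*\sigma_A=u^*\delta.
\]
Hence there is a morphism of triangles $(t,m,u)$ from \eqref{eq:P2} to $A'\to B'\to C'\dra{\delta}$. The morphism $L\ovl m\colon LM_f\to B'$ is the required one, since
\[
L\ovl m\circ\lambda\ovl{g_f}=\ovl{mg_f}=\ovl{f'}\rho\circ y,
\qquad
\ovl{g'}\circ L\ovl m=L(\ovl{uh_f})=z\circ L\ovl{h_f}.\qedhere
\]
\end{proof}

\subsection{The heart is abelian \texorpdfstring{$n$}{n}-truncated}

We verify the three conditions of Definition~\ref{def:abelian} in turn.

\begin{lemma}\label{lem:A1}
Condition {\rm(A1)} holds with $\partial^+\delta=L(\delta^+)$ and $\partial^-\delta=R(\delta^-)$.
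\end{lemma}

\begin{proof}
Naturality follows from \eqref{eq:natural} and its dual. Up to isomorphism of its middle term, a $\ft$-triangle is the image of a triangle $A\xto{f}B\xto{g}C\dra{\delta}$ in $\CH$ with $\delta\in\BE^{\CW}\cap\BE_{\CW}$. This triangle is right admissible, so $(\ovl f,\ovl g,\partial^+\delta)=L(\ovl f,\ovl g,\delta^+)$ is in $\vartriangleright$. The assertion about $\vartriangleleft$ is dual.

By \eqref{eq:adjoint}, the morphisms $\ovl u=\varepsilon_C\lambda\colon(\Omega C)\sh1\to C$ and $\ovl v=\rho\colon\Omega C\to C\sh{-1}$ are mates. Write $\delta=q_*\omega_C$, so that $\partial^-\delta=\ovl{qv}$. Applying $(-)^+$ to \eqref{eq:key} gives $(\partial^-\delta)\sh1=-\delta^+\circ\varepsilon_C\lambda$. Applying $L$ then gives $\Sigma(\partial^-\delta)=-\partial^+\delta\circ\varepsilon_C$.
\end{proof}

\begin{lemma}\label{lem:A2}
For $M\in\CT^-$, we have $\Sigma^{n-1}LM\cong0$ if and only if $M\in\CX$. In particular $\Sigma^n=0$.
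\end{lemma}

\begin{proof}
Proposition~\ref{prop:transfer}(1) gives $\Sigma^{n-1}LM\cong L(M\sh{n-1})$. By Lemma~\ref{lem:reflection}, this vanishes exactly when $M\sh{n-1}\in\CU$. By Lemma~\ref{lem:shift}(2), that means $M\in\CX$. For the last assertion, take $M=A\sh1$ with $A\in\CH$.
\end{proof}

\begin{proposition}\label{prop:A3}
For a morphism $g\colon B\to C$ in $\CH$, the following are equivalent.
\begin{enumerate}
\item $\ovl g$ is a $\ft$-deflation.
\item $\ovl g$ is the middle morphism of a sequence in $\vartriangleright$.
\item $\ovl g$ is an $n$-epimorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\xto{\ovl g}C\to D\to\Sigma B$ be any right triangle on $\ovl g$. Since $\Sigma^n=0$, the sequence
\[
0\to\uH(\Sigma^{n-1}D,-)\to\uH(\Sigma^{n-1}C,-)\to\uH(\Sigma^{n-1}B,-)
\]
is exact, and $\Sigma^i\ovl g$ is invertible for $i\ge n$. So (3) is equivalent to $\Sigma^{n-1}D\cong0$.

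(1)$\Rightarrow$(2). This is contained in Lemma~\ref{lem:A1}.

(2)$\Rightarrow$(3). By rotation we may take $D$ of the form $\Sigma A$, and then $\Sigma^{n-1}D\cong0$.

(3)$\Rightarrow$(1). Replacing $g$ by $(g\ b_C)\colon B\oplus W_C\to C$, we may assume that $g$ is $\CW$-epic. Complete it to a triangle $A\xto{f}B\xto{g}C\dra{\delta}$. Then $\delta\in\BE_{\CW}$, and $A\in\CT^+$ by the dual of Proposition~\ref{prop:stable}. Taking $D=LM_g$ above, we get $M_g\in\CX$ from Lemma~\ref{lem:A2}. For the morphism $g$, the triangle \eqref{eq:P3} reads
\[
A\xto{a_Bf}W^B\to M_g\dra{}.
\]
It shows that $A\in\CT^-$, by Lemma~\ref{lem:orth}. It also shows that $a_Bf$ is $\CW$-monic, and hence so is $f$. Thus $A\in\CH$ and $\delta\in\BF(C,A)$, and $\ovl g$ is a $\ft$-deflation.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n$-cotorsion pair on $\CT$, the structures $(\Sigma,\Omega,\vartriangleright,\vartriangleleft)$ and $(\BF,\ft)$ make the heart $\CH/[\CW]$ an abelian $n$-truncated category.
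\end{theorem}

\begin{proof}
The two structures are provided by Propositions~\ref{prop:PT} and~\ref{prop:ET}. Condition (A1) is Lemma~\ref{lem:A1}. Conditions (A2) and (A3) are Lemma~\ref{lem:A2} and Proposition~\ref{prop:A3}, together with their duals.
\end{proof}

\subsection{Comparison with the original construction}\label{subsec:comparison}

We finish by checking that Theorem~\ref{thm:main} concerns the same structures as \cite{MNO26}.

For the pretriangulated structure this is a matter of notation. The triangles that define $\sh{\pm1}$ there are possible choices in \eqref{eq:fixed}, since $\CU_{-n+1}^0\subset\CX$ and $\CV_0^{n-1}\subset\CY$. For $A\in\CT^-$, the object denoted there by $A_+$ is a cone of $U\sh1[-1]\to U\xto{s}A$, which is $M_s\cong LA$ by \eqref{eq:P2}. So the suspension functors agree, and the standard right triangles of \cite{MNO26} are the sequences $L\xi_f$. The left-hand data are dual. The minus sign that we put in the definition of mates is placed there in the connecting morphisms of left triangles. Replacing each $\omega_C$ by $-\omega_C$, which is also a possible choice in \eqref{eq:fixed}, converts one convention into the other.

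The extriangulated structure of \cite{MNO26} is obtained as in Proposition~\ref{prop:ET}, but from the subfunctor $\BE^L_{\CN}\cap\BE^R_{\CN}$ of $\BE$. Here $\CN$ consists of the summands of objects of $\CU*\CV$. An extension $\delta\in\BE(C,A)$ belongs to $\BE^L_{\CN}$ if $\delta\circ x$ factors through $\CN[1]$ for every $x\colon N\to C$ with $N\in\CN$, and $\BE^R_{\CN}$ is defined dually.

\begin{proposition}
On $\CH$ we have $\BE^L_{\CN}=\BE_{\CW}$ and $\BE^R_{\CN}=\BE^{\CW}$. Hence the two extriangulated structures on the heart coincide.
\end{proposition}

\begin{proof}
By duality it suffices to prove the first equality. In the definition of $\BE^L_{\CN}$ we may replace $\CN$ by $\CU*\CV$. Accordingly, $N$ will denote an object with a triangle $U\xto{i}N\xto{\pi}V\dra{}$, where $U\in\CU$ and $V\in\CV$. Let $A,C\in\CH$.

Suppose that $\delta\in\BE^L_{\CN}(C,A)$, and let $w\colon W\to C$ with $W\in\CW$. Then $w^*\delta=y_*\gamma$ for some $y\colon N\to A$ and $\gamma\in\BE(W,N)$. Since $\BE(W,V)=0$, we can write $\gamma=i_*\gamma'$. By Lemma~\ref{lem:orth}, the morphism $yi\colon U\to A$ factors through $\CW$. As $\BE(\CW,\CW)=0$, we get $w^*\delta=0$.

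Conversely, suppose that $\delta=q_*\omega_C\in\BE_{\CW}(C,A)$, and let $x\colon N\to C$. Since $C\sh{-1}\in\CY$, we have $x^*\omega_C=\pi^*\gamma$ for some $\gamma\in\BE(V,C\sh{-1})=\BE_{\CW}(V,C\sh{-1})$. So $\gamma=q'_*\omega_V$ for some $q'$, and $\delta\circ x$ factors through $V\sh{-1}[1]$. Finally, $V\sh{-1}\in\CV\subset\CN$ by the dual of Lemma~\ref{lem:shift}(1).
\end{proof}

\end{document}
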